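# Local Interventions in Weighted Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In weighted congestion games with polynomial latencies of degree $d$, taxes can reduce the price of anarchy from $\Phi_d^{d+1}$ to the Bell number $B_{d+1}$, a gain of $e^{d-o(d)}$. The known constructions need the entire instance, including every player's action set. We study *local* mechanisms, in which a resource sees only its own latency and its current users.

First, we characterize their optimal price of anarchy for every population of players and every class of latencies. Second, we show that for degree $d$ the optimum is $B_{d+1}\exp((\kappa+o(1))\,d/\ln d)$, where $\kappa=(1-\ln 2)\ln 2$. It is attained by explicit, fair, non-negative taxes. These improve exponentially on the best local rule previously known, and they match the NP-hardness threshold up to a subexponential factor. Third, we prove that a local tax depending only on the load cannot improve on $\Phi_d^{d+1}$ at all. Finally, we give a local tax that guarantees pure equilibria and has price of anarchy $((1+o(1))\,d/\ln d)^{d+1}$, compared with $\Theta(d)^{d+1}$ for the Shapley value.

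## 1 Introduction

Selfish users of shared resources can settle on outcomes that cost far more than necessary. Weighted congestion games are the standard model of this effect when demands differ in size. For polynomial latencies of degree $d$, the price of anarchy is $\Phi_d^{d+1}$, where $\Phi_d\sim d/\ln d$ is the positive root of $x^{d+1}=(x+1)^d$ [1].

Fischer, Gairing and Paccagnan [7] showed how much a fully informed designer can do about this. Their taxes are fair and efficiently computable, and they bring the price of anarchy arbitrarily close to
$$B_{d+1}=\Big((1+o(1))\frac{d}{e\ln d}\Big)^{d+1}.$$
Approximating the social optimum any better is NP-hard [14, 7].

These taxes come from a linear program that involves all action sets. A road operator would have to know every origin and destination, and recompute the tolls whenever one changes. Local mechanisms avoid this. They are well understood for unweighted players [13]. For weighted players we know of no earlier local mechanism that beats doing nothing, and doing nothing is optimal among budget-balanced rules [8]. Two questions arise.

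- *How much of the benefit of taxation is available without knowing the instance?*
- *What does a local designer lose by insisting on fairness, or on pure equilibria?*

We answer the first question up to lower-order terms: almost all of the benefit is available. We also determine the cost of the two forms of fairness considered in [7], and we bound the cost of pure equilibria.

### 1.1 Our Contributions and Their Implications

**C1) An exact limit for local mechanisms.** For every population and every latency class, the optimal local price of anarchy equals the best constant in a decoupling inequality (Theorem 1). A fair mechanism attains it. For each latency, the lower bound comes from a single allocation that is an equilibrium under all local mechanisms at once.

**C2) Local taxes reach the Bell number up to a subexponential factor.** For degree $d$, the optimal local price of anarchy is
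$$B_{d+1}\cdot\exp\Big((\kappa+o(1))\frac{d}{\ln d}\Big),\qquad \kappa=(1-\ln2)\ln 2\approx0.2127$$
(Theorems 2 and 3). The lower bound uses unit weights, while the upper bound allows arbitrary weights.

**C3) Load-based local taxes achieve nothing.** The taxes of [7] treat all users of a resource equally, because they depend only on its load. For every $d\ge1$, the best local tax of this form has price of anarchy exactly $\Phi_d^{d+1}$ (Theorem 4).

**C4) Pure equilibria at the untaxed rate.** A fair local tax guarantees pure Nash equilibria and has price of anarchy $((1+o(1))\,d/\ln d)^{d+1}$ (Theorem 5).

The table compares asymptotic values of $\mathrm{PoA}^{1/(d+1)}$, in units of $d/\ln d$.

| Intervention | Local | Pure equilibria guaranteed | Rate |
|---|---|---|---|
| None [1] | yes | no | $1$ |
| Shapley value [9, 8] | yes | yes | $\Theta(\ln d)$ |
| Taxes from the linear program [7] | no | no | $1/e$ |
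| Best load-based local tax (C3) | yes | no | $1$ |
| Sampling tax (C4) | yes | yes | at most $1$ |
| Best local tax (C2) | yes | no | $1/e$ |

Thus the two fairness notions of [7], both of which an informed designer can afford, separate under locality. Treating identical players identically is still free. Charging by load alone costs a factor $e^{d-o(d)}$.

The bounds in C2 and C4 are asymptotic, and we do not optimize them for small degrees. We also leave open the best rate compatible with guaranteed pure equilibria, which our results place between $1/e$ and $1$.

### 1.2 Techniques

Consider the users $S$ of a random resource in one allocation, and its users $O$ in another. A local mechanism cannot steer a player towards the second allocation if, whatever the other members of $S$ are, that player is at least as likely to be in $O$ as in $S$. Linear programming duality shows that this is the only obstruction. A birth-and-death distribution then gives the lower bound in C2.

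The difficulty in the upper bound is that weighted games have no unit of scale. A good unweighted tax makes the first users of a resource pay in advance for congestion that may follow. To do the same with weights, one must know how large later users can be. We let the heaviest current user set the scale, and charge the others according to it. The heaviest user itself pays only its latency and a fee determined by its own weight. A heavier newcomer changes the scale, but it then pays the fee rather than the rescaled price. That fee can be charged to the optimum.

For C3, duality produces one multiplier per weight. We show that these multipliers are bounded away from zero, and derive a contradiction along a geometric sequence of loads. For C4, we add to the marginal cost a multiple of the marginal cost in a sparse random sample of the users.

### 1.3 Related Work

**Price of anarchy.** The untaxed bound is due to Aland et al. [1]. Roughgarden's smoothness framework [17], applied to weighted games in [2], extends such bounds to coarse correlated equilibria. Our Lemma 1 is a standard argument of this type. Player-specific multipliers appear in the primal–dual analysis of Nadav and Roughgarden [12].

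**Taxes with global information.** Taxes for atomic games were introduced in [5] for linear latencies. Bilò and Vinci [3] obtained the Bell number for polynomials. Efficient constructions and matching hardness are given in [14, 7]. The construction in [7] builds on the relaxation and decoupling inequality of Makarychev and Sviridenko [11].

**Local taxes.** The closest work is that of Paccagnan, Chandan, Ferguson and Marden [13]; see also [16]. They compute optimal local taxes for unweighted games by linear programming. Theorem 1 extends this duality to rules that depend on weights and identities. For $d\le 6$, their values exceed $B_{d+1}$ by at most about ten percent. Theorems 2 and 3 show that this ratio diverges, and determine its growth. Our lower-bound distribution is related to their recursion and to the load balancing instances of [4].

**Cost sharing.** Kollias and Roughgarden [9] restore pure equilibria using the Shapley value. Gkatzelis, Kollias and Roughgarden [8] prove that it is the best budget-balanced rule with this property. They also show that proportional sharing is the best budget-balanced rule without it. C2 and C4 show that refundable taxes go well beyond both limits. Potentials built from random samples were used by Filmus and Ward [6] for submodular maximization.

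### 1.4 Weighted Congestion Games and Local Mechanisms

**Notation.** Write $p=d+1$, and let $k>1$ solve $k\ln k=p$. Thus $k\sim d/\ln d$. The function $F(y)=p\ln y-y\ln y+y$ is maximized at $y=k$. The classical asymptotic formula for Bell numbers [10, Problem 1.9] gives
$$\ln B_p=F(k)+O(\ln p)=p\ln k-p+k+O(\ln p).\tag{1}$$
For $x,t\ge0$ and $L>0$, considering the cases $x\ge Lt$ and $x<Lt$ shows that
$$(x+t)^p\le e^{p/L}x^p+(L+1)^pt^p.\tag{2}$$

**Games.** Player $i\in[N]$ has a weight $w_i>0$ and chooses a set of resources $a_i\in\mathcal A_i$. We call $w$ the *population* and write $w(S)=\sum_{i\in S}w_i$. Let $S_r(a)$ be the set of users of resource $r$ in allocation $a$.

Each resource has a latency $\ell_r$, which is positive at positive loads, and a cost $c_r(x)=x\ell_r(x)$. The social cost is $\mathrm{SC}(a)=\sum_r c_r(w(S_r(a)))$. A game has *degree $d$* if its latencies are non-negative combinations of $1,x,\dots,x^d$.

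**Local mechanisms.** A local mechanism specifies a payment $f_i^\ell(S)\ge0$ for every latency $\ell$, user set $S$ and player $i\in S$. It may depend on the names and weights of the members of $S$. Player $i$ minimizes
$$P_i(a)=\sum_{r\in a_i}f_i^{\ell_r}(S_r(a)).$$
The payment includes the latency, so the *tax* is $f_i^\ell(S)-w_i\ell(w(S))$. As in [7], taxes do not enter the social cost.

A mechanism is *fair* if it is invariant under renaming players of equal weight. It is *load-based* if $f_i^\ell(S)=w_i\,g_\ell(w(S))$ for a positive function $g_\ell$.

**Price of anarchy.** This is the supremum, over games and equilibria, of the expected social cost divided by the minimum social cost. Our upper bounds hold for coarse correlated equilibria, and our lower bounds use pure Nash equilibria. We call $f^\ell$ *$\rho$-smooth* if, for all sets of players $S$ and $O$,
$$\sum_{i\in S}f^\ell_i(S)-\sum_{i\in O}f^\ell_i(S\cup\{i\})\ \ge\ c(w(S))-\rho\,c(w(O)).\tag{3}$$

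**Lemma 1.** If every $f^\ell$ is $\rho$-smooth, then the price of anarchy is at most $\rho$.

*Proof.* Let $o$ be an optimal allocation. Sum (3) over all resources, with $S=S_r(a)$ and $O=S_r(o)$. This gives
$$\sum_i\big[P_i(a)-P_i(o_i,a_{-i})\big]\ge \mathrm{SC}(a)-\rho\,\mathrm{SC}(o).$$
At a coarse correlated equilibrium, the left side has non-positive expectation. ∎

Inequality (3) is preserved by non-negative combinations of the pairs $(f^\ell,\ell)$. For polynomial latencies it therefore suffices to design a rule for each monomial.

### 1.5 Roadmap

Section 2 contains the characterization and the lower bound, and Section 3 the matching taxes. Section 4 treats load-based taxes, and Section 5 pure equilibria. One analytic lemma is proved in the appendix.

## 2 Lower Bound on the Price of Anarchy of Local Mechanisms

Fix a population $w$. A non-negative measure $\mu$ on pairs $(S,O)$ of subsets of $[N]$ is *admissible* if, for every player $i$ and every set $U\not\ni i$,
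$$\mu\big(S\setminus\{i\}=U,\ i\in S\big)\ \le\ \mu\big(S\setminus\{i\}=U,\ i\in O\big).\tag{4}$$
Define
$$\gamma(w,\ell)=\sup_{\mu\text{ admissible}}\frac{\sum_{S,O}\mu(S,O)\,c(w(S))}{\sum_{S,O}\mu(S,O)\,c(w(O))}.$$
If the denominator vanishes, then (4) forces the numerator to vanish too. Such measures are excluded.

For example, let $O$ be any random set, and let $S$ be independent of $O$, with independent coordinates and the same marginals. This pair is admissible, and it is the setting of the decoupling inequality in [11]. Locality enlarges the class of pairs by allowing dependent coordinates in $S$.

**Theorem 1.** Consider games with population $w$ and latencies in a class $\mathcal L$.

- For each $\ell\in\mathcal L$, there is a game with an allocation that costs at least $\gamma(w,\ell)$ times the optimum and is a pure Nash equilibrium under every local mechanism.
- Some fair local mechanism has price of anarchy $\sup_{\ell\in\mathcal L}\gamma(w,\ell)$.

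*Proof.* An integer-valued measure $\mu$ defines a game $G(\mu)$ as follows. For each pair $(S,O)$, create $\mu(S,O)$ resources with latency $\ell$ and label $(S,O)$. Player $i$ has two actions: $a_i$ consists of the resources with $i\in S$, and $o_i$ of those with $i\in O$. For any local mechanism,
$$P_i(a)-P_i(o_i,a_{-i})=\sum_{S,O}\mu(S,O)\big(\mathbf 1[i\in S]-\mathbf 1[i\in O]\big)f_i(S\cup\{i\}).\tag{5}$$
Group the terms by $U=S\setminus\{i\}$. If $\mu$ is admissible, then every group is non-positive, so $a$ is an equilibrium. Moreover, $\mathrm{SC}(a)/\mathrm{SC}(o)$ is the ratio in the definition of $\gamma$.

The admissible measures form a polyhedral cone generated by finitely many integer vectors. One of these generators attains the supremum, which proves the first claim.

For the second claim, view (3) with $\rho=\gamma(w,\ell)$ as a linear system in the variables $f_i(S)\ge0$. Suppose it is infeasible. By Farkas' lemma, some non-negative combination $\mu$ of its rows has a non-positive coefficient on every variable and a positive right side. The condition on the coefficient of $f_i(U\cup\{i\})$ is exactly (4). The positive right side then contradicts the definition of $\gamma$.

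So the system is feasible. Averaging a solution over all weight-preserving permutations makes it fair. Doing this for each $\ell$ and applying Lemma 1 completes the proof. ∎

**Theorem 2.** Every local mechanism for games of degree $d$ has price of anarchy at least $B_{d+1}\exp((\kappa-o(1))\,d/\ln d)$. This holds even for unit weights and the single latency $x^d$.

*Proof.* Fix $\varepsilon\in(0,1/100]$ and let $d$ be large. Put
$$n_1=\lceil(\ln2+\varepsilon)k\rceil,\qquad n_2=\lceil k\rceil,\qquad N=n_2+2.$$
Let $\lambda_n=1$ for $n<n_1$, let $\lambda_n=2$ for $n_1\le n<n_2$, and let $\lambda_{n_2}=0$. Set $\pi_n=2^{\max(0,n-n_1)}/n!$. Then $(n+1)\pi_{n+1}=\lambda_n\pi_n$ for $n<n_2$.

For each $n\le n_2$, spread mass $\pi_n$ uniformly over the disjoint pairs $(S,O)$ with $|S|=n$ and $|O|=\lambda_n$. If $|U|=n<n_2$, the two sides of (4) are
$$\frac{\pi_{n+1}}{\binom N{n+1}}\qquad\text{and}\qquad\frac{\pi_n}{\binom Nn}\cdot\frac{\lambda_n}{N-n},$$
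which are equal. For larger $U$, the left side is zero. Hence the measure is admissible.

Since $\ln n_1!=(\ln2+\varepsilon+o(1))p$, the denominator of its ratio satisfies
$$\sum_n\pi_n\lambda_n^p\le e+\frac{2^{p+1}}{n_1!}\le3.$$
The numerator is at least $2^{n_2-n_1}n_2^p/n_2!$. By Stirling's formula and (1),
$$\ln\gamma\ \ge\ (n_2-n_1)\ln2+F(k)-O(\ln p)\ \ge\ \ln B_p+(\kappa-\varepsilon)k-O(\ln p).$$
The claim follows from Theorem 1, since $\varepsilon$ can be arbitrarily small. ∎

## 3 Fair, Local and Asymptotically Optimal Taxes

The mechanism of Theorem 1 is implicit and is tailored to a population. We now give an explicit one that works for all populations. It has two ingredients: a price curve, and a rule for choosing the scale at which the curve is read.

### 3.1 A Price Curve

Fix $\varepsilon\in(0,1/100]$. Let $\lambda(s)=1$ for $s<(\ln2-2\varepsilon)k$, and $\lambda(s)=2$ otherwise. Writing $\ln_+x=\max(0,\ln x)$, define
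$$h(s)=\min\Big\{\ln_+\frac{(1-\varepsilon)s}{\lambda(s)},\ \frac ds\Big\},\qquad H(y)=\int_0^yh(s)\,ds.$$
The price curve is the non-decreasing function
$$g(y)=Ce^{H(y)},\qquad\text{where}\quad C=\frac{4k^4}{\varepsilon}\,\sup_{y\ge1}\frac{(y+1)^p}{y\,e^{H(y)}}.$$
Until it turns polynomial, it grows by a factor of about $y/\lambda(y)$ per unit of load. This mirrors the decay of $\pi_n$ in Theorem 2. The next lemma is proved in the appendix.

**Lemma 2.** There is a constant $R=R(\varepsilon)$ such that the following hold for all sufficiently large $d$.

1. $\ln C\le\ln B_p+(\kappa+6\varepsilon)k$.
2. For all $y\ge0$, we have $g(y)\ge(y+1)^d$ and $\ \frac\varepsilon2\,y\,g(y)+C\ge2k^4(y+1)^p$.
3. For all $y\ge0$ and all $u_1,\dots,u_m\in(0,1]$ with sum $t$,
$$\sum_j u_j\,g(y+u_j)\le\Big(1-\frac\varepsilon2\Big)y\,g(y)+Ct^p+RC.$$

### 3.2 The Leader Mechanism

Consider a resource with latency $x^d$ and user set $S\neq\emptyset$. Call its heaviest user the *leader*, breaking ties for now by a fixed order of the players. Let $\sigma$ be the leader's weight, let $W=w(S)$, and let $y=(W-\sigma)/\sigma$. With $A=(R+1)C$, set
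$$f_i(S)=\begin{cases}\sigma W^d+A\sigma^p&\text{if $i$ is the leader,}\\ w_i\,\sigma^d g(y)&\text{otherwise.}\end{cases}\tag{6}$$

**Theorem 3.** For games of degree $d$ with arbitrary weights, there is a fair local mechanism with non-negative taxes whose price of anarchy is at most $B_{d+1}\exp((\kappa+o(1))\,d/\ln d)$.

*Proof.* Let $d$ be large. The taxes in (6) are non-negative, because $\sigma^dg(y)\ge W^d$ by Lemma 2(2). We show that (6) is $\rho$-smooth for
$$\rho=A+C+(k/3)^p.$$

Fix $S$ and $O$, and write $T=w(O)$. If $S=\emptyset$, the left side of (3) equals $-(A+1)\sum_{j\in O}w_j^p$, which is at least $-\rho T^p$.

Now let $S\ne\emptyset$. Both sides of (3) are homogeneous of degree $p$ in the weights, so we may assume $\sigma=1$. Then $W=y+1$, and
$$\sum_{i\in S}f_i(S)\ge A+y\,g(y).\tag{7}$$

Let $O_1$ consist of the players $j\in O$ who lead $S\cup\{j\}$, and let $O_2=O\setminus O_1$.

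For $j\in O_2$, the set $S\cup\{j\}$ has the same leader as $S$, and $w_j\le1$. Thus $f_j(S\cup\{j\})\le w_jg(y+w_j)$. When $j\in S$, this uses the monotonicity of $g$. Lemma 2(3) gives
$$\sum_{j\in O_2}f_j(S\cup\{j\})\le\Big(1-\frac\varepsilon2\Big)y\,g(y)+CT^p+RC.\tag{8}$$

For $j\in O_1$, we have $f_j(S\cup\{j\})\le Aw_j^p+w_j(W+T)^d$. Sum these bounds and apply (2) with $L=k/3-1$. For $k\ge12$ we have $e^{p/L}\le k^4$, so
$$\sum_{j\in O_1}f_j(S\cup\{j\})\le AT^p+(W+T)^p\le\big(A+(k/3)^p\big)T^p+k^4W^p.\tag{9}$$

Subtract (8) and (9) from (7). By Lemma 2(2), the left side of (3) is at least
$$C+\frac\varepsilon2\,y\,g(y)-k^4W^p-\rho T^p\ \ge\ W^p-\rho T^p.$$
This proves smoothness. By (1), we have $(k/3)^p\le B_p$ for large $d$. Lemma 2(1) therefore yields a threshold $d_0(\varepsilon)$ such that
$$\ln\rho\le\ln B_p+(\kappa+7\varepsilon)k\qquad\text{for all }d\ge d_0(\varepsilon).\tag{10}$$

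To obtain fairness, average (6) over all tie-breaking orders. This preserves (3). It amounts to averaging over the choice of leader among the heaviest users, so the resulting payments depend only on weights.

It remains to handle the lower monomials $x^j$. For $j\ge d_0$, use (6) with $j$ in place of $d$. The bound (10) is increasing in the degree, so it covers these monomials.

For $j<d_0$, use $f_i(S)=2w_iW^j$. The left side of (3) is then at least $2W^{j+1}-2T(W+T)^j$. The subtracted term is at most $W^{j+1}$ if $T\le2^{-j-1}W$, and at most $2(2^{j+1}+1)^jT^{j+1}$ otherwise. These finitely many monomials thus have smoothness constants independent of $d$.

By Lemma 1, the bound (10) applies to the price of anarchy for all large $d$. Letting $\varepsilon$ tend to zero slowly with $d$ finishes the proof. ∎

### 3.3 Maximum Congestion

The improvement of the rate from $1$ to $1/e$ has a concrete meaning for the bottleneck objective.

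**Corollary 1.** Consider $m$ resources with capacities $b_r$. There are fair local payments under which every coarse correlated equilibrium satisfies
$$\mathbb E\Big[\max_r \frac{w(S_r(a))}{b_r}\Big]\le(1+o(1))\frac{\ln m}{\ln\ln m}\cdot\min_{a'}\max_r\frac{w(S_r(a'))}{b_r}.$$

*Proof.* Apply Theorem 3 to the costs $(x/b_r)^p$ with $p=\lceil\ln m\rceil$, and let $\rho$ be the resulting bound. By Jensen's inequality, the ratio in question is at most $(m\rho)^{1/p}$. Now $m^{1/p}\le e$ and $\rho^{1/p}\le(1+o(1))k/e$. ∎

This matches the guarantee of centralized randomized rounding [15], including its leading constant.

## 4 Limitations of Load-Based Taxes

The leader mechanism uses more than the total load. This is unavoidable.

**Theorem 4.** For every $d\ge1$, every load-based local mechanism has price of anarchy at least $\Phi_d^{d+1}$. This holds even for integer weights and the single latency $x^d$. The bound is attained by charging no tax.

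*Proof.* The last statement is the result of [1, 2]. For the lower bound, let $f_i(S)=w_ig(w(S))$, where $g$ now denotes an arbitrary positive function. Suppose that every pure equilibrium costs at most $\rho<\Phi_d^p$ times the optimum.

▷ *First part: multipliers.* We claim that there is a function $\psi:\mathbb N\to\mathbb R_{>0}$ such that, for all integers $u,v\ge1$ and $m,n\ge0$,
$$\psi(u)\,mu\,g(mu)-\psi(v)\,nv\,g(mu+v)\ \ge\ (mu)^p-\rho\,(nv)^p.\tag{11}$$
The first term is read as zero when $m=0$.

Fix $M$, and take $2M$ players of each weight $1,\dots,M$. We seek numbers $\theta_i\ge0$ for which the rescaled payments $\theta_if_i$ satisfy (3). If there are none, Farkas' lemma gives a measure $\mu\ge0$ with two properties: the right side of (5) is non-positive for every $i$, and
$$\sum_{S,O}\mu(S,O)\big(w(S)^p-\rho\,w(O)^p\big)>0.$$
Since $g>0$, adding a little mass at $(\emptyset,[N])$ makes all these inequalities strict. We may then take $\mu$ rational and scale it to be integral. The game $G(\mu)$ contradicts the assumption on $\rho$.

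So the $\theta_i$ exist. After averaging over weight-preserving permutations, they depend only on weights. Choose $S$ to be $m$ players of weight $u$, and $O$ to be $n$ other players of weight $v$. This gives (11) for $u,v,m,n\le M$. The cases $(m,n)=(1,0)$ and $(0,1)$ read
$$u^d\le\psi(u)g(u)\le\rho\,u^d.\tag{12}$$
Each $\psi(u)$ therefore lies in a compact positive interval that does not depend on $M$. A diagonal subsequence as $M\to\infty$ proves the claim.

▷ *Second part: $\inf\psi>0$.* Apply (11) with $m=v=1$ and $n=u$. Together with (12), it gives $\psi(1)g(u+1)\le2\rho u^d$. Also, $\psi(u+1)g(u+1)\ge(u+1)^d$. Hence $\psi(u+1)\ge\psi(1)/(2\rho)$ for all $u\ge1$.

▷ *Third part: a geometric sequence of loads.* Choose positive integers $\alpha,\beta$ such that $\varphi=\alpha/\beta$ satisfies $\rho<\varphi^p<\Phi_d^p$. Then $q=(\varphi+1)^d/\varphi^p>1$. By the second part, there is an integer $\delta$ with $\psi(\delta)\le q\inf\psi$.

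For an integer $J$, define
$$x_j=\delta(\alpha+\beta)^j\alpha^{J-j},\qquad G_j=\frac{\psi(\delta)g(x_j)}{x_j^d}\qquad(0\le j\le J).$$
For $j<J$, the number $t_j=x_j/\varphi$ is an integer, and $x_j+t_j=x_{j+1}$. Apply (11) with $u=\delta$, $m=x_j/\delta$, $v=t_j$ and $n=1$, and divide by $x_j^p$:
$$G_j-q\,\frac{\psi(t_j)}{\psi(\delta)}\,G_{j+1}\ \ge\ 1-\frac{\rho}{\varphi^p}.$$
The factor multiplying $G_{j+1}$ is at least $1$. Hence $G_j-G_{j+1}\ge1-\rho/\varphi^p>0$ for every $j<J$. But $G_J>0$, and $G_0\le q\rho$ by (12). This is impossible for large $J$. ∎

## 5 Local Taxes with Pure Equilibria

**Theorem 5.** For games of degree $d$, there is a fair local mechanism with non-negative taxes under which every game has a potential, and hence a pure Nash equilibrium. Its price of anarchy is at most $((1+o(1))\,d/\ln d)^{d+1}$.

*Proof.* Constant latencies need no tax. For the monomial $x^d$ with $d\ge1$, put
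$$K=\frac p{\ln^2p}>1,\qquad\theta=\frac1{2K},\qquad\Lambda=(2K)^{K+1}.$$
For $z\in(0,1]$, let $S_z$ contain each member of $S$ independently with probability $z$. Write $M_z(S)=\mathbb E[w(S_z)^p]$, and define
$$\Psi(S)=M_1(S)+\Lambda M_\theta(S),\qquad f_i(S)=\Psi(S)-\Psi(S\setminus\{i\}).$$
Extend this linearly to polynomials. The rule is fair, and the sum of the functions $\Psi$ over all resources is an exact potential for the payments $P_i$. With $W=w(S)$, we have $f_i(S)\ge W^p-(W-w_i)^p\ge w_iW^d$, so the taxes are non-negative.

We verify (3), starting with its second sum. Let $T=w(O)$, $X=w(S_z)$ and $L=p/\ln K$. By convexity, each $i\in O$ satisfies
$$M_z(S\cup\{i\})-M_z(S\setminus\{i\})\le z\,\mathbb E\big[(X+w_i)^p-X^p\big].$$
The function $t\mapsto(X+t)^p-X^p$ is superadditive. Summing over $O$ and using (2) gives
$$\sum_{i\in O}\big[M_z(S\cup\{i\})-M_z(S\setminus\{i\})\big]\le z(K-1)M_z(S)+(L+1)^pT^p.\tag{13}$$
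Set $\rho=(1+\Lambda)(L+1)^p$. If $S=\emptyset$, then (13) already proves (3).

Otherwise, draw $p$ members of $S$ independently, with probabilities $w_i/W$. Let $D\ge1$ be the number of distinct members drawn, and let $\nu=\mathbb E[D]$. Expanding the $p$-th power gives
$$M_z(S)=W^p\,\mathbb E[z^D],\qquad\sum_{i\in S}\big[M_z(S)-M_z(S\setminus\{i\})\big]=W^p\,\mathbb E[Dz^D].$$
The second expression equals $\nu W^p$ for $z=1$, and is at least $M_\theta(S)$ for $z=\theta$. Jensen's inequality gives $M_\theta(S)\ge\theta^\nu W^p$.

Combine these facts with (13) and $\theta(K-1)\le1/2$. The left side of (3) is at least
$$\Big(\nu-K+1+\frac\Lambda2\,\theta^\nu\Big)W^p-\rho T^p.$$
If $\nu\ge K$, the bracket is at least $1$. If $\nu<K$, it is again at least $1$, because $\Lambda\theta^\nu/2\ge\Lambda\theta^K/2=K$. So the rule is $\rho$-smooth.

Finally, $\ln\Lambda=O(p/\ln p)$ and $L\sim p/\ln p$, so $\rho^{1/p}\sim p/\ln p$. The maximum of these constants over all monomials of degree at most $d$ obeys the same estimate, and Lemma 1 applies. ∎

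The payments can be evaluated with polynomially many arithmetic operations. The first $p$ moments of $w(S_\theta)$ are obtained by adding one player at a time and applying the binomial theorem.

## A Appendix: Proof of Lemma 2

Throughout, $d$ is large in terms of $\varepsilon$. For $0<s\le k$,
$$\ln_+\frac{(1-\varepsilon)s}{\lambda(s)}\le\ln k-\varepsilon\le\ln k-\frac1k=\frac dk\le\frac ds.$$
So the minimum defining $h$ equals its first argument on $(0,k]$. For $s\ge k$, we have $h(s)\le d/s\le\ln k$. Hence, for all $y\ge0$,
$$H(y)\le y\ln k=py/k.\tag{14}$$

**Part 1.** Let $Q(y)=p\ln(y+1)-\ln y-H(y)$, so that $\ln C=\ln(4k^4/\varepsilon)+\sup_{y\ge1}Q(y)$.

For $1\le y\le k$, integrating $h(s)\ge\ln((1-\varepsilon)s/\lambda(s))$ gives
$$H(y)\ge y\ln y-y-2\varepsilon k-(1-\ln2+2\varepsilon)k\ln2\ \ge\ y\ln y-y-(\kappa+4\varepsilon)k.$$
Moreover,
$$p\ln(y+1)-y\ln y+y=F(y+1)+\int_y^{y+1}\ln s\,ds\le F(k)+\ln(y+1).$$
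Thus $Q(y)\le F(k)+\ln2+(\kappa+4\varepsilon)k$ on $[1,k]$.

For $y\ge k$,
$$Q'(y)\le\frac dy-h(y)=\max\Big\{0,\ \frac dy-\ln\frac{(1-\varepsilon)y}{2}\Big\}.$$
Here the logarithm is at least $\ln k-1$, and $d/y\le(k/y)\ln k$. The maximum is therefore at most $1$, and it is zero for $y\ge(1+\varepsilon)k$. It follows that
$$\sup_{y\ge1}Q(y)\le F(k)+\ln2+(\kappa+5\varepsilon)k.$$
Part 1 now follows from (1), since $\ln p=o(k)$.

**Part 2.** For $y\ge1$, the definition of $C$ gives $y\,g(y)\ge(4k^4/\varepsilon)(y+1)^p$, which implies both claims. For $y\le1$ we have $H(y)=0$. Hence $g(y)=C\ge(4k^4/\varepsilon)2^p$, and both claims hold again.

**Part 3.** Let $Z=\sum_ju_jg(y+u_j)$ and $\eta=\sup_{y<s\le y+1}h(s)$. We use the two bounds
$$Z\le t\,g(y+1),\qquad Z\le g(y)\sum_ju_je^{u_j\eta}.$$
The first shows that $Z\le Ct^p$ whenever $H(y+1)\le d\ln t$. Write $\lambda=\lambda(y)$.

*Case 1: $y\le1.05k$ and $t\ge(\lambda+1)(1-\varepsilon)$.* If $\lambda=1$, then (14) gives
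$$H(y+1)\le(\ln2-2\varepsilon)p+\ln k\le d\ln(2-2\varepsilon)\le d\ln t.$$
If $\lambda=2$, then $t\ge2.97$. Since $\ln2.97>1.08$, we get $H(y+1)\le1.05p+\ln k\le d\ln t$. In both cases $Z\le Ct^p$.

*Case 2: $y\le1.05k$ and $t<(\lambda+1)(1-\varepsilon)$.* At most $\lambda$ of the $u_j$ exceed $1-\varepsilon$, and the remaining ones sum to at most $3$. Since $\lambda(\cdot)$ is non-decreasing, $e^\eta\le\max\{1,(1-\varepsilon)(y+1)/\lambda\}$. Therefore
$$Z\le g(y)\big[\lambda e^\eta+3e^{(1-\varepsilon)\eta}\big]\le g(y)\big[2+(1-\varepsilon)(y+1)+3(y+1)^{1-\varepsilon}\big].$$
There is a constant $y_0=y_0(\varepsilon)$ such that the last bracket is at most $(1-\varepsilon/2)y$ for all $y\ge y_0$.

For $y<y_0$, the bound $h(s)\le\ln_+s$ gives $Z\le3g(y_0+1)\le RC$, where $R=3(y_0+1)^{y_0+1}$.

*Case 3: $y>1.05k$.* By (14) and $h(s)\le d/s$,
$$H(y+1)\le H(1.05k+1)+d\ln\frac{y+1}{1.05k+1}\le d\ln3+d\ln\frac yk.$$
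If $t\ge3y/k$, this gives $Z\le Ct^p$. Otherwise, use $\eta\le d/y\le0.96\ln k$ to obtain
$$Z\le t\,e^\eta g(y)\le3k^{-0.04}\,y\,g(y)\le\tfrac12\,y\,g(y).$$

In every case, $Z$ is at most one of the three non-negative terms in the claimed bound. ∎
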